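# A short proof, with gap zero, of the sum-capacity theorem for Gaussian cognitive interference channels with cumulative message sharing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maamari, Tuninetti and Devroye proved that their sum-rate bound for the symmetric $K$-user Gaussian cognitive interference channel with cumulative message sharing is achievable to within $6$ bits for $K=3$, and to within $(K-2)\log_2(K-2)+3.88$ bits for $K\ge4$. We give a short proof that uses no symmetry, no interference regimes and no tuning of powers. It gives more: for every channel matrix, the gap is at most $K$ bits if the bound is evaluated with independent noises, and it is zero if the noise correlation is optimized. The argument compares the network with a single receiver that observes the channel input in coloured noise.

## 1. The theorem

Logarithms are to base 2, $h(\cdot)$ is differential entropy, and $\mathbf e_k$ is the $k$-th coordinate vector. We write $X_{<k}=(X_1,\dots,X_{k-1})$, and similarly $X_{\le k}$ and $X_{\ge k}$.

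The channel is
$$Y=GX+Z,$$
where $G\in\mathbb C^{K\times K}$ has rows $g_1,\dots,g_K$. The noise $Z$ is a proper Gaussian vector, independent of the input and i.i.d. in time, with each $Z_k\sim\mathcal{CN}(0,1)$. Each input has average power at most 1.

The messages $W_1,\dots,W_K$ are independent and uniform. Transmitter $k$ knows $W_{\le k}$, and receiver $k$ must decode $W_k$ from $Y_k$. Let $C$ be the sum-capacity. It does not depend on the correlation among the $Z_k$, since no receiver's error probability does.

The sum-rate bound of [1, Theorem 2] is
$$F(Z)=\sup_{X:\ \mathbb E|X_i|^2\le1}J(X,Z),\qquad J(X,Z)=\sum_{k=1}^K I(X_{\ge k};Y_k\mid X_{<k},Y_{<k}).$$
That theorem allows the noise correlation to be chosen so as to tighten the bound. Write $F_{\rm ind}$ for the value with independent noises. The channel is *symmetric* if all diagonal entries of $G$ equal some $d\ge0$ and all other entries equal some $c\in\mathbb C$.

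The main theorem of [1] is the following.

**Theorem A** ([1, Theorem 6]). *For the symmetric channel, $F_{\rm ind}$ is achievable to within $6$ bits if $K=3$, and to within $(K-2)\log(K-2)+3.88$ bits if $K\ge4$.*

### Previous work

The proof in [1] derives the general outer bound and evaluates it for symmetric gains. It then introduces a dirty-paper scheme with $3K-2$ coefficients. The coefficients are tuned, and the gap is estimated, separately in three cases: $|c|<1$; $|c|\ge1$ with $K=3$; and $|c|\ge1$ with $K\ge4$. I know of no other proof.

The later survey [2] recalls this result. Under additional conditions on the gains, it also reports exact sum-capacities and constant-gap schemes that need less cognition. Much more is known for two users; see [3] and, for multiple antennas, [4].

### What is new

Let $L$ and $B$ be lower triangular complex $K\times K$ matrices with columns $l_j$ and $b_j$.

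Call $L$ a *precoder* if $(LL^*)_{ii}\le1$ for all $i$, and put
$$R(L)=\sum_k\log\frac{1+\sum_{j\ge k}|g_kl_j|^2}{1+\sum_{j>k}|g_kl_j|^2}.$$

Call $B$ a *noise matrix* if it is invertible and
$$n_k:=\sum_{j\ge k}|g_kb_j|^2\le1\quad\text{for all }k,$$
and put
$$U(B)=\sum_i\log\frac{1+r_i}{|B_{ii}|^2},\qquad r_i=(BB^*)_{ii}.$$

**Theorem 1.** *For every $K$ and every $G$,*
$$C=\max_LR(L)=\inf_BU(B)=\inf_ZF(Z),\qquad\text{and}\qquad C\le F_{\rm ind}\le C+K .$$

This contains Theorem A, because $3\le6$ and $K\le(K-2)\log(K-2)+2$ for $K\ge4$.

Sections 2 and 3 give the complete proof. The only coding theorem quoted is dirty-paper coding, which [1] also uses. Section 4 is a supplement: it recovers the closed-form estimate in [1], along with the degrees-of-freedom and multiplicative-gap results. The linear deterministic model of [1] is a separate problem and is not treated here.

The method is inspired by work on the Gaussian broadcast channel. Correlating the noises is Sato's idea [8], and it gives the broadcast sum-capacity [6, 9–11]. Matching an enhanced receiver to a scheme through Lagrange multipliers is in the spirit of [7]. The quantities $p_k$ and $A_0$ below play the roles of the dual uplink powers and noise of [9, 10, 12]. None of these converse or duality theorems is used.

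## 2. Three lemmas

**Lemma 1.** *$R(L)\le C$ for every precoder $L$.*

*Proof.* Successive dirty-paper coding [5, 6] sends $X=\sum_kl_kS_k$ with input covariance $LL^*$. The stream $S_k$ is formed from $W_k$ and the earlier streams. Receiver $k$ achieves the rate it would have if the earlier streams were absent and the later ones were Gaussian noise. This rate is the $k$-th term of $R(L)$. Since $L$ is lower triangular, $X_i$ depends only on $W_{\le i}$, as required. ∎

**Lemma 2.** *$C\le U(B)$ for every noise matrix $B$.*

*Proof.* Let $\xi\sim\mathcal{CN}(0,I)$ be independent of $X$, and consider a single receiver that observes
$$V=X+B\xi .$$
We have $h(V)\le\sum_i\log\big(\pi e(1+r_i)\big)$ and $h(B\xi)=\sum_i\log(\pi e|B_{ii}|^2)$, so
$$I(X;V)\le U(B).\tag{1}$$

Put $E_k=\sum_{j\ge k}g_kb_j\,\xi_j$, which has variance $n_k\le1$. Let $\zeta$ be any proper Gaussian vector independent of $(X,\xi)$. With noise $Z=E+\zeta$, the channel outputs are
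$$Y_k=g_kV-\sum_{j<k}g_kb_j\,\xi_j+\zeta_k .$$
Since $B$ is lower triangular and invertible, $V_{<k}-X_{<k}$ determines $\xi_{<k}$. Hence
$$Y_{\le k}\ \text{ is a function of }\ (V,\zeta,X_{<k}).\tag{2}$$

Now take the $\zeta_k$ independent with variances $1-n_k$, so that each $Z_k\sim\mathcal{CN}(0,1)$. For a code of length $N$, the messages $W_{<k}$ determine $X_{<k}^N$. So (2) gives
$$\sum_kI(W_k;Y_k^N)\le\sum_kI(W_k;V^N,\zeta^N\mid W_{<k})=I(X^N;V^N)\le N\,U(B).$$
The last step is the estimate (1) applied to the block, using concavity of the logarithm to average the powers. Fano's inequality completes the proof. ∎

The next lemma shows that these two bounds meet.

**Lemma 3.** *For every $t>1$ there are a precoder $L$ and a noise matrix $B$ with*
$$R(L)=U(B)-K\log t .$$

*Proof.* **Choice of $B$.** Minimize
$$\Phi(B)=\sum_i\big[t\ln(1+r_i)-\ln|B_{ii}|^2\big]$$
over all noise matrices. Small positive multiples of $I$ are feasible. The $i$-th summand is at least $(t-1)\ln(1+r_i)\ge0$, and it is also at least $-\ln|B_{ii}|^2$. Thus the sublevel sets are compact, and a minimizer $B$ exists.

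Shrinking $B$ decreases every active constraint to first order, so the Karush–Kuhn–Tucker conditions hold. That is, there are $p_k\ge0$, with $n_k=1$ whenever $p_k>0$, such that $B$ is a stationary point of $\Phi+\sum_kp_kn_k$.

Define positive definite matrices
$$A_0=\operatorname{diag}\Big(\frac t{1+r_i}\Big),\qquad A_k=A_{k-1}+p_kg_k^*g_k .$$
Let $A^{[k]}$ denote the principal submatrix of $A$ on the indices $k,\dots,K$. Put
$$P_k=\big(A_{k-1}^{[k]}\big)^{-1},\qquad Q_k=\big(A_k^{[k]}\big)^{-1},$$
both padded with zeros to size $K\times K$, and put $P_{K+1}=0$.

Stationarity in the column $b_k$ says that $A_kb_k$ and $\mathbf e_k/\overline{B_{kk}}$ agree in coordinates $k,\dots,K$. Therefore
$$Q_k\mathbf e_k=\overline{B_{kk}}\,b_k,\qquad (Q_k)_{kk}=|B_{kk}|^2.\tag{3}$$

**Choice of $L$.** Put
$$s_k=g_kP_kg_k^*,\qquad l_k=\sqrt{\frac{p_k}{1+p_ks_k}}\;P_kg_k^* .$$
Then $L$ is lower triangular. The Sherman–Morrison formula gives the first identity below. The block-inverse formula and (3) give the second:
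$$P_k-Q_k=l_kl_k^*,\qquad Q_k-P_{k+1}=\frac{Q_k\mathbf e_k\mathbf e_k^*Q_k}{(Q_k)_{kk}}=b_kb_k^* .$$
These telescope to
$$P_k=\sum_{j\ge k}\big(l_jl_j^*+b_jb_j^*\big).\tag{4}$$
For $k=1$ this reads $A_0^{-1}=LL^*+BB^*$. Hence $(LL^*)_{ii}=(1+r_i)/t-r_i\le1$, and $L$ is a precoder.

**The rate.** We claim that the $k$-th term of $R(L)$ is $\log(1+p_ks_k)$. If $p_k=0$, both are zero. Otherwise $n_k=1$, so (4) shows that the numerator of this term is
$$1+\sum_{j\ge k}|g_kl_j|^2=g_kP_kg_k^*=s_k .$$
The denominator is then $s_k-|g_kl_k|^2=s_k/(1+p_ks_k)$, which proves the claim.

Finally, let $D_k=\det A_{k-1}^{[k]}$ and $D_{K+1}=1$. The rank-one determinant formula gives $\det A_k^{[k]}=(1+p_ks_k)D_k$. By (3) and Cramer's rule,
$$|B_{kk}|^2=\frac{D_{k+1}}{(1+p_ks_k)D_k}.$$
Multiplying over $k$, we obtain
$$\prod_k(1+p_ks_k)|B_{kk}|^2=\frac1{D_1}=t^{-K}\prod_i(1+r_i).$$
Taking logarithms proves the lemma. ∎

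## 3. Proof of Theorem 1

Letting $t\downarrow1$, the three lemmas give
$$C=\max_LR(L)=\inf_BU(B),$$
where the maximum exists by compactness. It remains to compare $C$ with $F$. Applying the chain rule twice gives
$$J(X,Z)=\sum_{k\le j}I(X_j;Y_k\mid X_{<j},Y_{<k})=\sum_jI(X_j;Y_{\le j}\mid X_{<j}).\tag{5}$$

**$F$ is an upper bound.** If $L$ is an invertible precoder and $X\sim\mathcal{CN}(0,LL^*)$, then (5) gives
$$R(L)=\sum_jI(X_j;Y_j\mid X_{<j})\le J(X,Z).$$
Invertible precoders are dense among precoders. Thus $C\le F(Z)$ for every noise correlation.

**The optimized gap is zero.** Fix a noise matrix $B$, and define $E$ as in Lemma 2. For any $\zeta$ as there, (5), (2) and (1) give
$$J(X,E+\zeta)\le\sum_jI(X_j;V,\zeta\mid X_{<j})=I(X;V)\le U(B).\tag{6}$$
Taking the $\zeta_k$ independent with variances $1-n_k$ shows that $\inf_ZF(Z)\le U(B)$. Hence $\inf_ZF(Z)=C$.

**Independent noises cost at most $K$ bits.** For nonsingular noise,
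$$J(X,Z)=\sum_kh(Y_k\mid X_{<k},Y_{<k})-h(Z).$$
Take $\zeta\sim\mathcal{CN}(0,I)$, and change the noise from $\zeta$ to $\zeta+E$. No conditional entropy in the sum decreases, because conditioning further on $E$ restores its old value. The term $h(Z)$ increases by at most $K$ bits, because each $\zeta_k+E_k$ has variance at most 2. So, by (6),
$$J(X,\zeta)\le J(X,\zeta+E)+K\le U(B)+K .$$
Taking the supremum over $X$ and the infimum over $B$ gives $F_{\rm ind}\le C+K$.

This proves Theorem 1, and with it Theorem A. ∎

## 4. Supplement: the closed form for symmetric gains

Let $K\ge3$ and $m=K-1$, and write $c=a\theta$ with $a\ge0$ and $|\theta|=1$. The proof in [1] measures its gap from the explicit quantity
$$T=\log\big(1+(d+ma)^2\big)+(K-2)\log\big(2+|d-c|^2\big)+\log\Big(1+\frac{d^2}{1+ma^2}\Big).$$
This form of the result also needs no cases. In [1], transmitter $K$ cancels all $K-2$ intermediate streams, which causes the $K\log K$ loss. Here each stream is cancelled by the next transmitter instead.

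**Proposition 2.** *For all $d$ and $c$, we have $T-\Delta_K\le C\le F_{\rm ind}\le T$, where*
$$\Delta_K=(K-2)\log\frac52+\log\frac{5e\,m^2}{(m-1+\sqrt3)^2}.$$

We have $\Delta_3<4.2$ and $\Delta_4<5.8$, and $\Delta_K<(K-2)\log\frac52+3.77$ for all $K$. So $\Delta_K$ is smaller than the constant of Theorem A for every $K\ge3$.

*Proof.* **Upper estimate** (as in [1]). With independent noises, the $k$-th term of $J$ is at most the logarithm of the mean square error of any predictor of $Y_k$ from $(X_{<k},Y_{<k})$.

- For $k=1$, the predictor $0$ has mean square error at most $1+(d+ma)^2$.
- For $1<k<K$, the predictor $Y_1-(d-c)X_1$ has error $(d-c)X_k+Z_k-Z_1$.
- For $k=K$, the quantities $cX_K+Z_j$ with $j<K$ are known. Their sum, multiplied by $\bar c/(1+ma^2)$, estimates $X_K$ with mean square error at most $1/(1+ma^2)$.

These give the terms of $T$, so $F_{\rm ind}\le T$.

**Lower estimate.** Put $q=1/(e+ma^2)$, so that $q<2/5$, and take
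$$l_1=\theta\mathbf e_1+\sqrt{\tfrac35}\,\mathbf e_2+\sqrt{\tfrac15}\sum_{i\ge3}\mathbf e_i,\qquad l_k=\sqrt{\tfrac25}\,(\mathbf e_k-\mathbf e_{k+1})\ \ (1<k<K),\qquad l_K=\sqrt q\,\mathbf e_K .$$
This is a precoder. Since $g_kl_j=0$ for $k<j<K$, the first $m$ denominators in $R(L)$ all equal $\nu=1+a^2q$.

Let $\kappa=(m-1+\sqrt3)/(m\sqrt5)\le1$. The signal powers $|g_kl_k|^2$ of the first, intermediate and last users are respectively
$$(d+\kappa ma)^2,\qquad \tfrac25|d-c|^2,\qquad d^2q .$$
Now use $1+\lambda x\ge\lambda(1+x)$ for $\lambda\le1$, and $1+\lambda x\ge\lambda(2+x)$ for $\lambda\le\frac12$. With $\rho=q(1+ma^2)\le1$, a termwise comparison gives
$$R(L)\ge T+\log\frac{\kappa^2}{\nu}+(K-2)\log\frac2{5\nu}+\log\rho .$$
Put $u=ma^2q=1-eq\in[0,1]$. By convexity of the exponential,
$$\nu^m=(1+u/m)^m\le e^u\le1+(e-1)u=e\rho .$$
Hence $R(L)\ge T-\Delta_K$, and Lemma 1 applies. ∎

The other two Gaussian theorems of [1] follow at once.

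**Generalized degrees of freedom** ([1, Theorem 5]). Let $d^2=\mathsf{SNR}$ and $a^2=\mathsf{SNR}^\alpha$, with $\theta$ fixed. Since $C=T+O(1)$,
$$\frac{C}{\log(1+\mathsf{SNR})}\longrightarrow(K-1)\max\{1,\alpha\}+(1-\alpha)^+=K\max\{1,\alpha\}-\alpha .$$
The one exception is $\alpha=\theta=1$, where $d=c$ and the limit is 1.

**Multiplicative gap $K$** ([1, Theorem 7]). With independent noises, the predictor $0$ bounds each of the $K$ terms of $J$ by $\log(1+(d+ma)^2)$. Beamforming to user 1 achieves this rate: take $l_1=(\theta,1,\dots,1)^{\mathsf T}$ and all other columns zero.

## References

1. D. Maamari, D. Tuninetti, N. Devroye, "Approximate sum-capacity of K-user cognitive interference channels with cumulative message sharing," arXiv:1301.6198 (2013).
2. D. Maamari, D. Tuninetti, N. Devroye, "Multi-user cognitive interference channels: a survey and new capacity results," arXiv:1510.06804 (2015).
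3. S. Rini, D. Tuninetti, N. Devroye, "Inner and outer bounds for the Gaussian cognitive interference channel and new capacity results," arXiv:1010.5806 (2010).
4. S. Sridharan, S. Vishwanath, "On the capacity of a class of MIMO cognitive radios," arXiv:0711.4792 (2007).
5. M. H. M. Costa, "Writing on dirty paper," *IEEE Trans. Inf. Theory* 29 (1983).
6. G. Caire, S. Shamai, "On the achievable throughput of a multiantenna Gaussian broadcast channel," *IEEE Trans. Inf. Theory* 49 (2003).
7. H. Weingarten, Y. Steinberg, S. Shamai, "The capacity region of the Gaussian multiple-input multiple-output broadcast channel," *IEEE Trans. Inf. Theory* 52 (2006).
8. H. Sato, "An outer bound to the capacity region of broadcast channels," *IEEE Trans. Inf. Theory* 24 (1978).
9. S. Vishwanath, N. Jindal, A. Goldsmith, "Duality, achievable rates, and sum-rate capacity of Gaussian MIMO broadcast channels," *IEEE Trans. Inf. Theory* 49 (2003).
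10. P. Viswanath, D. Tse, "Sum capacity of the vector Gaussian broadcast channel and uplink–downlink duality," *IEEE Trans. Inf. Theory* 49 (2003).
11. W. Yu, J. M. Cioffi, "Sum capacity of Gaussian vector broadcast channels," *IEEE Trans. Inf. Theory* 50 (2004).
12. W. Yu, "Uplink–downlink duality via minimax duality," *IEEE Trans. Inf. Theory* 52 (2006).
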